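\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\poi}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minimal spanning trees and independent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Sen bounded the error in the central limit theorem for the length of the minimal spanning tree on Poisson points in a cube of $\R^d$. Their bound decays polynomially when $d=2$ and logarithmically when $d\geq3$. We give a short proof of a polynomial bound for every $d\geq2$. The length is compared with a sum over independent blocks, and the error is controlled by a two-arm probability averaged over the connection radius. That average is estimated by counting the clusters that reach the boundary of a block. The only results quoted are the Poincar\'e inequality and Russo's formula for Poisson processes, and the Berry--Esseen theorem for i.i.d.\ sums.
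\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a finite subset of $\R^d$. Among all trees with vertex set $X$, one whose edges have the least total Euclidean length is called a minimal spanning tree (MST) of $X$. We write $M(X)$ for this least length, with $M(\emptyset)=0$.

When $X$ consists of the Poisson points in a large cube, $M(X)$ is asymptotically normal. This was shown in 1996 by Alexander \cite{alexander} for $d=2$ and by Kesten and Lee \cite{kesten} for all $d\geq2$. The first error bounds are due to Chatterjee and Sen \cite{cs}. Using a form of Stein's method, they reduced the problem to two-arm events in continuum percolation, which they estimated separately for each value of the connection radius. This required a quantitative Burton--Keane argument, Russo--Seymour--Welsh theory in the plane, and exponential decay on both sides of the critical point. Lachi\`eze-Rey, Peccati and Yang \cite{lpy} and Shi, Balasubramanian and Polonik \cite{sbp} later derived rates of the same kind from general normal approximation theorems on the Poisson space. We know of no earlier polynomial bound for $d\geq3$.

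The proof given here rests on one observation. The length of the MST is an integral over the connection radius, so only an \emph{average} of two-arm probabilities is needed. An average over the \emph{intensity} is easy to bound: a point inserted at a two-arm location lowers the number of clusters that reach the boundary, and only points inserted near the boundary can raise that number. A dilation turns this into the average we need. The critical radius plays no role, and all dimensions are treated at once.

The other ingredients have precedents. The comparison of a local perturbation in a large and a small cube, and its reduction to two-arm events, come from \cite{cs}. Approximation by independent blocks is classical; in geometric probability it is used by Trinh \cite{trinh}, and recently by Su \cite{su} for planar optimization problems. The link between two-arm events and derivatives of cluster counts goes back to Aizenman, Kesten and Newman \cite{akn}, and Cerf \cite{cerf} gives a quantitative lattice version of their argument. Duminil-Copin, Ioffe and Velenik \cite[Section 2.5]{div} use the fact that opening a two-arm edge lowers the number of crossing clusters, in combination with a variance inequality. Our lower bound on the variance is a local modification argument in the manner of \cite{avram93, kesten, py}.

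Section \ref{sec:main} states the result. Sections \ref{sec:notation} and \ref{sec:tools} contain the notation and the three quoted results. The two-arm estimate is stated in Section \ref{sec:twoarm}, and Section \ref{sec:facts} records two elementary facts. After an outline in Section \ref{sec:outline}, the proofs are given in Sections \ref{sec:perc} and \ref{sec:clt}.

\section{Main result}\label{sec:main}

The Kolmogorov and Kantorovich--Wasserstein distances between probability measures $\mu$ and $\nu$ on $\R$ are
\[
\cD(\mu,\nu):=\sup_{x\in\R}\big|\mu(-\infty,x]-\nu(-\infty,x]\big|,\qquad
\cW(\mu,\nu):=\sup_{\|f\|_{\mathrm{Lip}}\leq1}\Big|\int f\,d\mu-\int f\,d\nu\Big|.
\]
The standard normal law is denoted by $\gamma$.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $\poi$ be a Poisson process of intensity one in $\R^d$, and put $M_n:=M(\poi\cap[-n,n]^d)$. Let $\mu_n$ be the law of $(M_n-\E M_n)/\sqrt{\var(M_n)}$. There is a constant $C$, depending only on $d$, such that for all $n\geq2$,
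\begin{equation}\label{eqn:main}
\cW(\mu_n,\gamma)\leq C(\log n)^3\,n^{-\frac{d}{2d+2}}
\quad\text{and}\quad
\cD(\mu_n,\gamma)\leq C(\log n)^3\,n^{-\frac{d}{3d+2}}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:cs}
For every $n>0$ the variable $M_n$ is nonconstant, so $\mu_n$ is well defined, and both distances are at most $2$. Both exponents in \eqref{eqn:main} are at least $1/4$. Hence, after enlarging $C$,
\[
\max\{\cW(\mu_n,\gamma),\cD(\mu_n,\gamma)\}\leq Cn^{-1/5}\qquad\text{for all }n\geq1.
\]
This contains the main theorem of Chatterjee and Sen \cite[Theorem 2.1]{cs}. That theorem bounds the same maximum by $c_1n^{-\xi}$ for some $\xi>0$ when $d=2$, and by $c_2(\log n)^{-d/(4p)}$ for every $p>1$ and $n\geq 2$ when $d\geq3$. The paper \cite{cs} also has separate theorems for i.i.d.\ edge weights on lattices and other graphs, which we do not treat. We do not expect the exponents in \eqref{eqn:main} to be sharp.
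\end{remark}

\section{Notation}\label{sec:notation}

We write $|A|$ for Lebesgue measure, $\#X$ for cardinality, and $S(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$. Cubes are closed and parallel to the axes, and $B_n:=[-n,n]^d$. The \emph{$r$-rim} of a cube $Q$ of side $L$ is
\[
\partial_rQ:=\{y\in Q:\dist(y,\R^d\setminus Q)\leq r\},\qquad\text{so that}\quad|\partial_rQ|\leq2drL^{d-1}.
\]

Given a finite set $X\subset\R^d$, join two of its points when their distance is at most $r$. The components of the resulting graph are the \emph{$r$-clusters} of $X$. Let $K_r(X)$ be their number, and let $N_r(x,X)$ be the number of them that meet $S(x,r)$. For a function $f$ of finite sets, put
\[
D_xf(X):=f(X\cup\{x\})-f(X).
\]

A Poisson process of intensity $t$ in $\R^d$ is denoted by $\poi_t$, and $\poi=\poi_1$. The letters $c$ and $C$ stand for positive constants that depend only on $d$ and may differ between occurrences.

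\section{Three classical tools}\label{sec:tools}

Let $Q$ be a cube and let $f$ be a measurable function on the finite subsets of $Q$, with $|f(X)|$ bounded by a polynomial in $\#X$. The \emph{Poincar\'e inequality} \cite[Theorem 18.7]{lp} states that
\begin{equation}\label{eqn:poincare}
\var f(\poi\cap Q)\leq\int_Q\E\big[(D_xf(\poi\cap Q))^2\big]\,dx.
\end{equation}
\emph{Russo's formula} (see \cite[Chapter 19]{lp}) states that
\begin{equation}\label{eqn:russo}
\E f(\poi\cap Q)-f(\emptyset)=\int_0^1\int_Q\E\big[D_xf(\poi_t\cap Q)\big]\,dx\,dt.
\end{equation}
It follows by termwise differentiation in $t$ of
\[
\E f(\poi_t\cap Q)=e^{-t|Q|}\sum_{j\geq0}\frac{t^j}{j!}\int_{Q^j}f(\{x_1,\dots,x_j\})\,dx_1\cdots dx_j .
\]

Next let $Y_1,\dots,Y_m$ be i.i.d.\ and centered, with $\tau^2:=m\,\E Y_1^2\in(0,\infty)$, and let $\nu$ be the law of $(Y_1+\dots+Y_m)/\tau$. The \emph{Berry--Esseen theorem} and its $L^1$ version \cite[Chapters 3 and 4]{cgs} state that, with an absolute constant $C$,
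\begin{equation}\label{eqn:be}
\max\{\cW(\nu,\gamma),\cD(\nu,\gamma)\}\leq C\,m\,\E|Y_1|^3/\tau^3.
\end{equation}

\section{Two-arm event: an averaged estimate}\label{sec:twoarm}

Let $Q$ be a cube and $x\in Q\setminus\partial_rQ$. For a locally finite set $X$, we write $X\in A(x,r,Q)$ if
\[
\text{at least two $r$-clusters of $X\cap Q$ meet both $S(x,r)$ and $\partial_rQ$.}
\]
This is the \emph{two-arm event}. The next lemma is the only percolation estimate we need. It is proved in Section \ref{sec:perc}.

\begin{lemma}\label{lem:twoarm}
For every cube $Q$ of side $L$ and every $R>0$,
\[
\int_{Q\setminus\partial_{2R}Q}\int_0^R\PR\big(\poi\in A(x,r,Q)\big)\,dr\,dx\leq6dR^2L^{d-1}.
\]
\end{lemma}

\section{Two standard facts}\label{sec:facts}

The first fact is the familiar expression of the MST through cluster counts; see, e.g., \cite{avram92}.

\begin{lemma}\label{lem:facts}
Let $X\subset\R^d$ be finite, and put $\kappa:=3^d$.
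\begin{enumerate}[\upshape(i)]
\item If $X\neq\emptyset$, then $M(X)=\int_0^\infty(K_r(X)-1)\,dr$.
\item If $x\notin X$, then $D_xK_r(X)=1-N_r(x,X)$ and $0\leq N_r(x,X)\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ be an MST. If two points are within distance $r$, the path joining them in $T$ has no edge longer than $r$, since otherwise an exchange of edges would shorten $T$. So deleting from $T$ the edges longer than $r$ leaves exactly the $r$-clusters as components. There are therefore $K_r(X)-1$ such edges. Integrate over $r$.

(ii) The new point forms one cluster together with all the clusters that meet $S(x,r)$. Choose a point of $S(x,r)$ in each of these. The balls of radius $r/2$ around the chosen points are disjoint and lie in $S(x,3r/2)$, so there are at most $3^d$ of them.
\end{proof}

\section{Outline of proof}\label{sec:outline}

Take $R=\log n$. Up to a constant and a negligible error, $M_n$ equals $F(\poi\cap B_n)$, where $F:=\int_0^RK_r\,dr$. Cut $B_n$ into blocks $Q_i$ of side $L$ and compare $F(\poi\cap B_n)$ with the i.i.d.\ sum $\sum_iF(\poi\cap Q_i)$. A point inserted deep inside a block changes the difference only through those radii $r$ for which the two-arm event occurs. The Poincar\'e inequality and Lemma \ref{lem:twoarm} then bound the variance of the difference by $CR^3n^d/L$. This is small compared with $\var(M_n)\geq cn^d$, and the Berry--Esseen theorem finishes the proof.

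\section{Proof of the percolation estimate}\label{sec:perc}

We begin with a deterministic comparison of nested cubes.

\begin{lemma}\label{lem:nested}
Let $Q'\subset Q$ be cubes, let $x\in Q'\setminus\partial_rQ'$, and let $X$ be locally finite. Each of the following conditions implies $X\in A(x,r,Q')$:
\[
\textup{(a)}\ \ X\in A(x,r,Q);\qquad\qquad\textup{(b)}\ \ N_r(x,X\cap Q')\neq N_r(x,X\cap Q).
\]
\end{lemma}

\begin{proof}
Call the $r$-clusters of $X\cap Q'$ \emph{inner} and those of $X\cap Q$ \emph{outer}. An inner cluster that misses $\partial_rQ'$ is at distance more than $r$ from $\R^d\setminus Q'$. It is therefore an outer cluster as well, and it misses $\partial_rQ$. Also $S(x,r)\subset Q'$, so every outer cluster meeting $S(x,r)$ contains an inner cluster meeting $S(x,r)$.

Under (a), take two outer clusters that meet $S(x,r)$ and $\partial_rQ$, and in each an inner cluster that meets $S(x,r)$. Under (b), take two distinct inner clusters that meet $S(x,r)$ and lie in the same outer cluster. In either case, by the previous paragraph, neither of the two inner clusters can miss $\partial_rQ'$.
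\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:twoarm}]
Write $Q^\circ:=Q\setminus\partial_{2R}Q$, and for $0<r\leq2R$ put
\[
\varphi(r):=\int_{Q^\circ}\PR\big(\poi\in A(x,r,Q)\big)\,dx.
\]

\emph{Counting.} Fix $r\leq2R$. For finite $X\subset Q$, let $U(X)$ be the number of $r$-clusters of $X$ that meet $\partial_rQ$. Inserting a point of $\partial_rQ$ raises $U$ by at most one. Inserting a point $x\in Q\setminus\partial_rQ$ cannot raise $U$, and it lowers $U$ by at least one if $X\in A(x,r,Q)$. Since $U\geq0$ and $U(\emptyset)=0$, formula \eqref{eqn:russo} gives
\begin{equation}\label{eqn:count}
\int_0^1\int_{Q^\circ}\PR\big(\poi_t\in A(x,r,Q)\big)\,dx\,dt\leq|\partial_rQ|\leq2drL^{d-1}.
\end{equation}

\emph{Dilation.} Fix $x\in Q^\circ$ and $t\in(0,1]$. Put $s:=t^{1/d}$ and $h(y):=x+s(y-x)$. Then $h(\poi_t)$ is a Poisson process of intensity one, and $x\in h(Q)\setminus\partial_{sr}h(Q)$. By convexity, $h(Q)\subset Q$. Lemma \ref{lem:nested}(a), applied with radius $sr$, yields
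\[
\PR\big(\poi_t\in A(x,r,Q)\big)=\PR\big(\poi\in A(x,sr,h(Q))\big)\geq\PR\big(\poi\in A(x,sr,Q)\big).
\]
So \eqref{eqn:count} implies $\int_0^1\varphi(t^{1/d}r)\,dt\leq2drL^{d-1}$.

Integrate this over $r\in(0,2R]$, keeping only $t\geq2^{-d}$. For such $t$ we have $1/2\leq s\leq1$, and hence
\[
\int_0^{2R}\varphi(sr)\,dr=\frac1s\int_0^{2sR}\varphi(r)\,dr\geq\int_0^R\varphi(r)\,dr.
\]
Therefore $(1-2^{-d})\int_0^R\varphi(r)\,dr\leq4dR^2L^{d-1}$. As $1-2^{-d}\geq3/4$, the lemma follows.
\end{proof}

\section{Rate of convergence in the CLT}\label{sec:clt}

Let $n\geq5$, and let $k\leq n$ be a positive integer, to be chosen later. Divide $B_n$ into $m:=k^d$ cubes $Q_1,\dots,Q_m$ of side $L:=2n/k$. Define
\[
R:=\log n,\qquad F(X):=\int_0^RK_r(X)\,dr,\qquad Y_i:=F(\poi\cap Q_i)-\E F(\poi\cap Q_i).
\]
The $Y_i$ are i.i.d.\ and centered, and $0\leq F(X)\leq R\cdot\#X$.

\subsection{Preliminary estimates}

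\begin{proposition}\label{prop:prelim}
With this notation,
\begin{enumerate}[\upshape(i)]
\item $\var\big(M_n-\sum_iY_i\big)\leq CR^3n^d/L$;
\item $\E|Y_1|^3\leq CR^3L^{3d/2}$;
\item $\var(M_n)\geq cn^d$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i)]
For finite $X\subset B_n$ put $\Delta(X):=F(X)-\sum_iF(X\cap Q_i)$. If $x\notin X$ lies in the interior of $Q_i$, Lemma \ref{lem:facts}(ii) gives
\[
D_x\Delta(X)=\int_0^R\big[N_r(x,X\cap Q_i)-N_r(x,X)\big]\,dr.
\]
The integrand is at most $\kappa$ in absolute value, so $|D_x\Delta(X)|\leq\kappa R$. If moreover $x\notin\partial_{2R}Q_i$, Lemma \ref{lem:nested}(b) shows that the integrand vanishes unless $X\in A(x,r,Q_i)$. For such $x$,
\[
(D_x\Delta(X))^2\leq\kappa^2R\int_0^R\I\{X\in A(x,r,Q_i)\}\,dr.
\]
Since $|\partial_{2R}Q_i|\leq4dRL^{d-1}$, inequality \eqref{eqn:poincare} and Lemma \ref{lem:twoarm} give
\begin{equation}\label{eqn:delta}
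\var\Delta(\poi\cap B_n)\leq m\big(\kappa^2R^2\cdot4dRL^{d-1}+\kappa^2R\cdot6dR^2L^{d-1}\big)\leq CR^3n^d/L.
\end{equation}

It remains to compare $M_n$ with $F(\poi\cap B_n)$. Divide $B_n$ into equal cubic cells whose side lies between $R/(4\sqrt d)$ and $R/(2\sqrt d)$. Let $E$ be the event that some cell contains no point of $\poi$. As $d\geq2$,
\[
\PR(E)\leq Cn^de^{-cR^d}\leq Cn^de^{-c(\log n)^2}.
\]
Points in the same cell or in adjacent cells are within distance $R$. So outside $E$ we have $K_r(\poi\cap B_n)=1$ for all $r\geq R$, and $M_n=F(\poi\cap B_n)-R$ by Lemma \ref{lem:facts}(i). In all cases,
\[
|M_n-F(\poi\cap B_n)+R|\leq Cn\big(1+\#(\poi\cap B_n)\big).
\]
By the Cauchy--Schwarz inequality,
\[
\var\big(M_n-F(\poi\cap B_n)\big)\leq Cn^{2+2d}\,\PR(E)^{1/2}\leq C.
\]
Together with \eqref{eqn:delta} and $R^3n^d/L\geq1/2$, this proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
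Put $b:=\kappa R$ and $V:=L^d\geq1$, and regard $Y_1$ as a function of $\poi\cap Q_1$. Lemma \ref{lem:facts}(ii) gives $|D_xY_1|\leq b$, and hence $|D_x(Y_1^2)|\leq2b|Y_1|+b^2$. Two applications of \eqref{eqn:poincare} give
\[
\E Y_1^2\leq b^2V,\qquad\var(Y_1^2)\leq V\big(8b^2\,\E Y_1^2+2b^4\big)\leq10b^4V^2.
\]
Thus $\E Y_1^4\leq11b^4V^2$, and (ii) follows from $\E|Y_1|^3\leq(\E Y_1^4)^{3/4}$.
\end{proof}

\begin{proof}[Proof of (iii)]
This bound is known from \cite{kesten}; we include a direct proof. Let $z$ satisfy $S(z,5)\subset B_n$, and let $\Gamma$ be the sphere with center $z$ and radius $4$. Say that a finite set $X$ \emph{surrounds} $z$ if $X\cap S(z,3)=\emptyset$ and every point of $\Gamma$ is within distance $1$ of $X$. We claim that in this case
\begin{equation}\label{eqn:surround}
D_xM(X)=\int_0^\infty\big(1-N_r(x,X)\big)\,dr\geq2\qquad\text{for all }x\in S(z,1).
\end{equation}
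The equality follows from Lemma \ref{lem:facts}. For $r\leq2$ we have $N_r(x,X)=0$, so it suffices to show that $N_r(x,X)\leq1$ for $r>2$.

Let $X_0$ be the set of points of $X$ within distance $1$ of $\Gamma$. The closed unit balls around these points all meet $\Gamma$ and together cover it. Since $\Gamma$ is connected (here $d\geq2$ is used), $X_0$ lies in a single $r$-cluster. Any $y\in X\cap S(x,r)$ satisfies $3<\|y-z\|\leq r+1$, so $\dist(y,\Gamma)\leq\max\{1,r-3\}\leq r-1$. Hence $y$ is within distance $r$ of $X_0$ and belongs to that same cluster. This proves \eqref{eqn:surround}.

Let $H_z$ be the event that $X_z:=(\poi\cap B_n)\setminus S(z,1)$ surrounds $z$. It is determined by the points in $S(z,5)\setminus S(z,1)$, and its probability $q$ depends only on $d$. Moreover $q>0$. Indeed, cover $\Gamma$ by finitely many balls of radius $1/2$ centered on $\Gamma$; then $H_z$ occurs if each of them contains a Poisson point and $S(z,3)$ contains none.

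Put $v:=|S(z,1)|$, $J_z:=\#(\poi\cap S(z,1))$, and
\[
\zeta_z:=\I_{H_z}\big(\I\{J_z=1\}-v\,\I\{J_z=0\}\big).
\]
The points in $S(z,1)$ are independent of $X_z$. So $\E\zeta_z=0$, and by \eqref{eqn:surround},
\[
\E[M_n\zeta_z]=e^{-v}\int_{S(z,1)}\E\big[\I_{H_z}D_xM(X_z)\big]\,dx\geq2qve^{-v}.
\]
Choose at least $cn^d$ centers $z$ for which the balls $S(z,5)$ are disjoint and contained in $B_n$. The corresponding $\zeta_z$ are independent and centered, with $\E\zeta_z^2=q(v+v^2)e^{-v}$. Bessel's inequality gives
\[
\var(M_n)\geq\sum_z\frac{(\E[M_n\zeta_z])^2}{\E\zeta_z^2}\geq cn^d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Both distances are at most $2$, so it is enough to consider large $n$. Write
\[
\sigma^2:=\var(M_n),\qquad Z:=\frac{M_n-\E M_n}{\sigma},\qquad T:=\sum_{i=1}^mY_i,\qquad\tau^2:=\var(T).
\]
By parts (i) and (iii) of Proposition \ref{prop:prelim},
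\[
\|Z-T/\sigma\|_{L^2}\leq\eps:=CR^{3/2}(k/n)^{1/2}.
\]
For both choices of $k$ made below, $k\leq n$ and $\eps\leq1/2$ when $n$ is large. Since $\|Z\|_{L^2}=1$, we get $|\tau/\sigma-1|\leq\eps$. Consequently $\tau\geq\sigma/2$ and
\begin{equation}\label{eqn:close}
\|Z-T/\tau\|_{L^2}\leq2\eps.
\end{equation}
By \eqref{eqn:be} and parts (ii) and (iii) of Proposition \ref{prop:prelim}, the law of $T/\tau$ is within
\[
\frac{C\,k^dR^3L^{3d/2}}{n^{3d/2}}\leq\beta:=CR^3k^{-d/2}
\]
of $\gamma$ in both distances.

It follows from \eqref{eqn:close} that
\[
\cW(\mu_n,\gamma)\leq2\eps+\beta\leq CR^3\big((k/n)^{1/2}+k^{-d/2}\big).
\]
The choice $k=\lceil n^{1/(d+1)}\rceil$ gives the first bound in \eqref{eqn:main}.

For the second bound, \eqref{eqn:close} and Chebyshev's inequality give $\PR(|Z-T/\tau|>\eps^{2/3})\leq4\eps^{2/3}$. The density of $\gamma$ is bounded by one, so
\[
\cD(\mu_n,\gamma)\leq5\eps^{2/3}+\beta\leq CR^3\big((k/n)^{1/3}+k^{-d/2}\big).
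\]
The choice $k=\lceil n^{2/(3d+2)}\rceil$ completes the proof.\qed

\end{document}
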